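\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\kms}[1]{\|#1\|_{\mathrm{s}}}
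\newcommand{\ootimes}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Exotic full $\mathrm{III}_1$ factors]{Exotic full $\mathrm{III}_1$ factors with finite commutation diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every von Neumann algebra with separable predual embeds, with expectation and with coarse complement, into a full $\mathrm{III}_1$ factor whose Ocneanu ultrapower has finite sequential commutation diameter. The two ends of a commutation path may have unrelated conditional expectations. This factor is not elementarily equivalent to any free product of diffuse von Neumann algebras, nor to any free Araki--Woods factor. For tracial input, the method also gives full $\mathrm{II}_1$ factors with handles of the shortest possible length on orthogonal pairs, using neither property (T) nor a lifting theorem for orthogonality.
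\end{abstract}

\maketitle

\section{Introduction}

Two von Neumann algebras are \emph{elementarily equivalent} when they have isomorphic ultrapowers. Central sequences separate many non-full factors up to this relation \cite{BCI,GH,Aru}. Infinite families of inequivalent full factors have recently been obtained from universal theories and from the rigidity of property (T) subfactors \cite{Pet,Aru}. This paper concerns another invariant of full factors, \emph{sequential commutation} \cite{CIKE,KEP}, which we study in type $\mathrm{III}$.

Let $\cN$ be a $\sigma$-finite von Neumann algebra. We say that a unitary $u\in\cN$ is \emph{with expectation} if there is a faithful normal conditional expectation onto $W^*(u)$. Equivalently, $u$ lies in the centralizer $\cN_\psi$ of some faithful normal state $\psi$. This is automatic if $\cN$ is finite or if $u$ has countable spectrum. A \emph{$k$-handle} from $u_1$ to $u_2$ is a sequence $w_1,\dots,w_k$ with
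\[
[u_1,w_1]=[w_1,w_2]=\dots=[w_k,u_2]=0,
\]
in which each $w_j$ is a Haar unitary in the centralizer of some faithful normal state. The handle \emph{lies in $\cN_\psi$} if the state $\psi$ works for every $j$. We call $u_1,u_2\in\cN_\psi$ \emph{orthogonal} if $\psi(x_1x_2)=\psi(x_1)\psi(x_2)$ for all $x_j\in W^*(u_j)$.

Chifan, Ioana and Kunnawalkam Elayavalli \cite{CIKE} built a full $\mathrm{II}_1$ factor whose ultrapower has $2$-handles on certain orthogonal pairs. Houdayer and Ioana \cite{HI} enlarged the class of pairs and deduced that the resulting factor is not elementarily equivalent to any tracial free product of diffuse algebras. Davis \cite{Dav} reached all orthogonal pairs. These works rely on lifting theorems, and they obtain fullness from property (T). The construction of \cite{GKEP} attaches $3$-handles to all pairs. Gao, Jekel, Kunnawalkam Elayavalli and Patchell \cite[Theorem A]{GJKEP} proved, by a bimodule computation, that it turns \emph{every} $\mathrm{II}_1$ factor into a full one.

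Much less was known in type $\mathrm{III}$. The full $\mathrm{III}_1$ factor of \cite[\S5]{GJKEP} has handles between those unitaries of the factor itself that commute with one fixed state. It is left open there whether a handle construction can be distinguished from the free Araki--Woods factors, for instance through \cite{HJKEN}. There are two obstacles. An element of the centralizer of the ultrapower state commutes with the state only asymptotically, and it may be far from everything that commutes with it exactly. Also, two unitaries with expectation need not lie in a common centralizer. We overcome both obstacles with a different construction, for which we keep the symbol $\Theta$.

\begin{main}\label{main}
Let $M$ be a von Neumann algebra with separable predual. There is a full type $\mathrm{III}_1$ factor $\Theta(M)$ with separable predual, containing $M$ with expectation, such that $L^2(\Theta(M))\ominus L^2(M)$ is a coarse $M$-$M$-bimodule and the following hold. Let $\cN=\Theta(M)^\cU$ for a countably incomplete ultrafilter $\cU$, and let $\psi$ be any faithful normal state on $\cN$.
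\begin{enumerate}[(1)]
\item Any two unitaries of $\cN_\psi$ are joined by a $3$-handle lying in $\cN_\psi$.
\item Any two orthogonal unitaries of $\cN_\psi$ are joined by a $2$-handle lying in $\cN_\psi$.
\item Any two unitaries of $\cN$ with expectation are joined by a $k$-handle with $k\le10^5$.
\end{enumerate}
If $(M,\tau)$ is tracial, there is also a full separable $\mathrm{II}_1$ factor $\Theta_\tau(M)\supset M$ whose trace extends $\tau$, with coarse complement, such that (1) and (2) hold for the trace on its ultrapower.
\end{main}

\begin{mcor}\label{cor}
The factor $\Theta(M)$ is not elementarily equivalent to any free product $(N_1,\phi_1)*(N_2,\phi_2)$ of diffuse von Neumann algebras with faithful normal states, nor to any free Araki--Woods factor. The factor $\Theta_\tau(M)$ is not elementarily equivalent to any tracial free product of diffuse von Neumann algebras.
\end{mcor}

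The tracial statement gives a single factor with the properties of \cite[Theorem A]{GJKEP} and of the factors in \cite{HI,Dav}, starting from an arbitrary input. To our knowledge, no full type $\mathrm{III}$ factor was previously known to satisfy any of (1)--(3).

As in \cite{GJKEP}, we preserve fullness by amalgamating only over subalgebras $C$ in coarse position relative to the current algebra. The new point is how $C$ is found. We take a free product with the free Araki--Woods factor of the regular representation of $\R$. Every coupling of the state with itself then produces a subalgebra $C$ that is \emph{exactly} invariant under the modular group and \emph{exactly} coarse (Theorem \ref{thm:coarse}). We choose the coupling so that $C$ contains elements that approximately commute with the given unitaries. This proves (1) and (2).

For (3), we show that every element of $\cN$ is a product of $18$ elements, each commuting with a Haar unitary of one fixed centralizer (Theorem \ref{thm:factor}). Corollary \ref{cor} follows from (2) and a type $\mathrm{III}$ version of a special case of the asymptotic freeness theorem of \cite{HI}.

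\section{Preliminaries}\label{sec:prelim}

\subsection{Ultrapowers}

Let $\varphi$ be a faithful normal state on $M$, implemented by the vector $\Omega$ in the positive cone of $L^2(M)$. We write $\Delta$, $J$, $S=J\Delta^{1/2}$ and $\sigma_t$ for the modular objects. The right action is $\xi x=Jx^*J\xi$, so that $\Omega x=\Delta^{1/2}x\Omega$. We put $\|x\|_\varphi=\|x\Omega\|$, and $\sigma_f(x)=\int f(t)\sigma_t(x)\,dt$ for $f\in L^1(\R)$. Inner products are linear in the second variable.

All ultrafilters are countably incomplete, as are those supplied by the Keisler--Shelah theorem. We write $(M^\cU,\varphi^\cU)$ for the Ocneanu ultrapower and use the following facts.
\begin{enumerate}[(U1)]
\item The maps $\sigma_t$ and $\sigma_f$ on $M^\cU$ are computed coordinatewise. A bounded family whose modular spectra lie in a fixed compact set represents an element of $M^\cU$.
\item A bounded family $(x_i)$ represents an element of the centralizer of $\varphi^\cU$ if and only if $\|x_i\Omega-\Omega x_i\|\to0$ along $\cU$.
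\item If $M$ is a $\mathrm{III}_1$ factor, then so is $M^\cU$, and all faithful normal states on $M^\cU$ are unitarily conjugate.
\item If $M$ is diffuse, then so is the centralizer of $\varphi^\cU$.
\end{enumerate}
For (U1)--(U3) see \cite[\S4]{AH}, and for (U4) see \cite[Theorem 2.3]{HR}. These references treat free ultrafilters on $\mathbb N$, and the usual diagonal arguments extend the statements to our setting. A factor $M$ with separable predual is \emph{full} if $M'\cap M^\cU=\C$.

\subsection{Bimodules and amalgamated free products}

An $A$-$B$-bimodule is \emph{coarse} if it embeds in a multiple of $L^2(A)\otimes L^2(B)$. The tensor product of any left $A$-module with any right $B$-module is coarse. Coarseness passes to direct sums and to subalgebras. For a free product $N=M*F$, the $M$-$M$-bimodule $L^2(N)\ominus L^2(M)$ is coarse. The next observation is taken from \cite[\S3]{GJKEP}.

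\begin{lem}\label{lem:afp}
Let $M,C\subset N$ be subalgebras with expectation, and suppose that $L^2(N)$ is a coarse $C$-$M$-bimodule. Put $N_1=N*_C(C\ootimes L(\Z))$. Then $L^2(N_1)\ominus L^2(N)$ is a coarse $N$-$M$-bimodule.
\end{lem}

\begin{proof}
The decomposition into reduced words identifies this bimodule with $\cK\otimes_CL^2(N)$ for some $N$-$C$-bimodule $\cK$. By hypothesis it embeds in a multiple of $\cK\otimes L^2(M)$.
\end{proof}

\subsection{The Fock space of a free product}\label{sec:fock}

On $L^2(\R)$ and on $H=L^2(\R,\ell^2)$, put $\Delta^{is}f=f(\cdot-s)$, $Jf=\bar f$ and $S=J\Delta^{1/2}$. Let $F$ be the corresponding free Araki--Woods factor \cite{Sh97}, with its vacuum state. Given a faithful normal state $\psi$ on $M$, let $(N,\psi)=(M,\psi)*F$. We use its standard Fock model (see \cite{Sh97,Sh99}):
\[
L^2(N)=\bigoplus_{n\ge0}L^2(M)\otimes\big(H\otimes L^2(M)\big)^{\otimes n}.
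\]
The algebra $M$ acts on the left on the first leg and on the right on the last leg. The algebra $F$ is generated by the operators $\ell(h)+\ell(Sh)^*$ for $h\in\dom S$, where $\ell(h)\zeta=\Omega\otimes h\otimes\zeta$. The unitaries $\Delta^{is}$ act leg by leg. So does $J$, which also reverses the order of the legs.

Let $\cH=L^2(M)\otimes H\otimes L^2(M)$ be the summand of degree one. Call $\xi\in\cH$ \emph{bounded} if the map $\Omega x\mapsto\xi x$, $x\in M$, is bounded. Applying this map to the first leg defines an operator $\ell(\xi)$ on $L^2(N)$. It raises the degree by one and commutes with the right action of $M$.

\begin{lem}\label{lem:W}
Let $\xi\in\cH\cap\dom S$, and suppose that $\xi$ and $S\xi$ are bounded. Then $W(\xi)=\ell(\xi)+\ell(S\xi)^*$ belongs to $N$, and $W(\xi)\Omega=\xi$.
\end{lem}

\begin{proof}
If $\xi=x\Omega\otimes h\otimes y\Omega$ with $x,y\in M$ and $h\in\dom S$, then $W(\xi)=x(\ell(h)+\ell(Sh)^*)y\in N$. These vectors span a core for $S$ on $\cH$. For general $\xi$, choose $\xi_k$ in their span with $\xi_k\to\xi$ and $S\xi_k\to S\xi$.

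Let $\mathcal D$ be the span of the elementary tensors whose first leg lies in $\Omega M$. Then $\ip{\zeta',W(\xi_k)\zeta}\to\ip{\zeta',W(\xi)\zeta}$ for $\zeta,\zeta'\in\mathcal D$. The dense subspace $\mathcal D$ is invariant under the right action of $M$ and under the operators $J(\ell(h)+\ell(Sh)^*)J$. These operators generate $N'$, and it follows that $W(\xi)$ commutes with them.
\end{proof}

\section{Bimodule computations}\label{sec:bimod}

\begin{notation}
Keep the setting of \S\ref{sec:fock}. Write $\cH=L^2(\R,\cH_0)$, where $\cH_0=L^2(M)\otimes\ell^2\otimes L^2(M)$. On $\cH_0$ put
\[
V_t=\Delta^{it}\otimes1\otimes\Delta^{it},\qquad J_0(\zeta\otimes e\otimes\zeta')=J\zeta'\otimes\bar e\otimes J\zeta.
\]
For $\xi\in\cH_0$ and $f\in L^2(\R)$, define $\xi_f\in\cH$ by $\xi_f(t)=f(t)V_t\xi$. This is Fell's absorption trick, and it gives
\begin{equation}\label{eq:fell}
\Delta^{is}\xi_f=\xi_{f(\cdot-s)},\qquad J\xi_f=(J_0\xi)_{\bar f},\qquad S\xi_f=(J_0\xi)_{Sf}\quad\text{if }f\in\dom S.
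\end{equation}
Let $B\subset M_\psi$ be a finite-dimensional abelian subalgebra, with minimal projections $q_\beta$. Let $K\subset\cH_0$ be a finite-dimensional $J_0$-invariant subspace. We call $(B,K)$ \emph{admissible} if
\[
\ip{\xi,b\eta x}=\psi(b)\psi(x)\ip{\xi,\eta}\qquad(\xi,\eta\in K,\ b\in B,\ x\in M).
\]
In that case
\[
\ip{\xi_f,b\eta_gx}=\int\overline{f(t)}g(t)\ip{\xi,b\eta\sigma_{-t}(x)}\,dt=\psi(b)\psi(x)\ip{\xi_f,\eta_g}.
\]
Hence the vectors $\xi_f$ are bounded, and
\begin{equation}\label{eq:toeplitz}
\ell(\xi_f)^*\,b\,\ell(\eta_g)=\psi(b)\ip{\xi_f,\eta_g}1.
\end{equation}
We let $C(B,K)\subset N$ be the von Neumann algebra generated by $B$ and the operators $W(\xi_f)$, for $\xi\in K$ and $f\in\dom S$.
\end{notation}

\begin{thm}\label{thm:coarse}
If $(B,K)$ is admissible, then $C(B,K)$ admits a $\psi$-preserving conditional expectation, and $L^2(N)$ is a coarse $C(B,K)$-$M$-bimodule.

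Consequently, given admissible pairs $(B,K_1),\dots,(B,K_m)$, there is an extension $\widetilde N$ of $N$, with state-preserving expectation, such that $L^2(\widetilde N)\ominus L^2(M)$ is a coarse $M$-$M$-bimodule and each $C(B,K_j)$ commutes with a Haar unitary in the centralizer of $\widetilde N$.
\end{thm}

\begin{proof}
By \eqref{eq:fell}, $\sigma_s(W(\xi_f))=W(\xi_{f(\cdot-s)})$. So $C=C(B,K)$ is invariant under the modular group, and Takesaki's theorem gives the expectation.

Choose an orthonormal basis $(\eta_j)$ of the closed span of the vectors $\xi_f$, consisting of vectors of that form. By \eqref{eq:toeplitz}, the operators
\[
L_{\beta,j}=\psi(q_\beta)^{-1/2}q_\beta\,\ell(\eta_j)
\]
are isometries with mutually orthogonal ranges. Let $\cW$ be the intersection of the kernels of their adjoints. It is invariant under $B$ and under the right action of $M$. Each $L_{\beta,j}$ raises the degree by one, so induction on the degree shows that $L^2(N)$ is the orthogonal sum of the spaces $L_w\cW$. Here $w$ ranges over the set $\Sigma$ of finite words in the letters $(\beta,j)$. Thus
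\[
L^2(N)\cong\bigoplus_\gamma\ell^2(\Sigma)\otimes q_\gamma\cW.
\]

On each summand, the right action of $M$ involves only the second tensor factor. The operators $\ell(\eta_j)=\sum_\beta\psi(q_\beta)^{1/2}L_{\beta,j}$ involve only the first. The same is true of $q_\beta$, which multiplies $L_wq_\gamma\cW$ by $0$ or $1$ according to the first letter of $w$, or according to $\gamma$ if $w$ is empty. So $C$ acts on the first factor, and the bimodule is coarse.

For the last assertion, amalgamate $C(B,K_j)\ootimes L(\Z)$ over $C(B,K_j)$ successively for $j=1,\dots,m$. Lemma \ref{lem:afp} shows that each step adds a coarse $N$-$M$-bimodule. In particular, its hypothesis remains true at the next step.
\end{proof}

We need two kinds of admissible pairs. For the first, let $p=(p_\alpha)$ be a finite partition of unity in $M$, always by nonzero projections. Put
\[
t_\alpha=\psi(p_\alpha),\qquad\omega_\alpha=t_\alpha^{-1}\ip{\Omega p_\alpha,\,\cdot\,\Omega p_\alpha},\qquad\delta=\sum_\alpha\|p_\alpha\Omega-\Omega p_\alpha\|.
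\]
The $\omega_\alpha$ are states on $M$, and $\sum_\alpha t_\alpha\omega_\alpha=\psi$. Let $\eps\ge0$ be the least number such that $(1-\eps)\omega_\alpha(q_\beta)\le\psi(q_\beta)$ for all $\alpha,\beta$. Define
\[
\omega'_\alpha=(1-\eps)\omega_\alpha+\sum_\beta\Big(1-(1-\eps)\frac{\omega_\alpha(q_\beta)}{\psi(q_\beta)}\Big)\psi(q_\beta\,\cdot\,).
\]
These are again states, and they satisfy
\begin{equation}\label{eq:coupling}
\omega'_\alpha|_B=\psi|_B,\qquad\sum_\alpha t_\alpha\omega'_\alpha=\psi.
\end{equation}
Let $\zeta_\alpha$ implement $\omega'_\alpha$ in the positive cone, and let $e_\alpha$ be distinct standard basis vectors of $\ell^2$. Set
\[
\xi^p=\sum_\alpha t_\alpha^{1/2}\,\zeta_\alpha\otimes e_\alpha\otimes\zeta_\alpha.
\]

\begin{lem}\label{lem:partition}
The pair $(B,\C\xi^p)$ is admissible. So is $(B,\C\xi^p+\C\xi^{p'})$, if $p'$ is a second partition for which we use a disjoint set of basis vectors.

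For every $\rho>0$ there is $\rho'>0$, depending only on $\rho$, with the following property. If $\delta,\eps<\rho'$, then $C(B,\C\xi^p)$ contains a standard semicircular element $v$ with $\|v\Omega-\Omega v\|<\rho$ and $\|[v,p_\alpha]\|_\psi<\rho$ for all $\alpha$.
\end{lem}

\begin{proof}
Write $\xi=\xi^p$. We have $J_0\xi=\xi$, and \eqref{eq:coupling} gives
\[
\ip{\xi,b\xi x}=\sum_\alpha t_\alpha\omega'_\alpha(b)\omega'_\alpha(x)=\psi(b)\psi(x).
\]
Cross terms between disjoint sets of basis vectors vanish. This proves admissibility.

Take a nonzero real $g\in L^2(\R)$ whose Fourier transform is supported near $0$, and let $f$ be the normalization of $\Delta^{-1/4}g$. Then $Sf=f$, and $\|f-\bar f\|<\rho$ if the support is small enough. Fix this $f$. The element $v=W(\xi_f)=\ell(\xi_f)+\ell(\xi_f)^*$ is standard semicircular, and $\|v\Omega-\Omega v\|=\|f-\bar f\|$.

Since $t_\alpha\omega_\alpha(1-p_\alpha)=\|(1-p_\alpha)\Omega p_\alpha\|^2$, we have $\sum_\alpha t_\alpha\omega'_\alpha(1-p_\alpha)\le\delta^2+\eps$. So both $p_\alpha\xi$ and $\xi p_\alpha$ lie within $(\delta^2+\eps)^{1/2}$ of $t_\alpha^{1/2}\zeta_\alpha\otimes e_\alpha\otimes\zeta_\alpha$.

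There is an absolute constant $c$ with $|\lambda^{it}-1|\le c(1+|t|)|\lambda^{1/2}-1|$ for $\lambda>0$. Hence $\|\sigma_t(p_\alpha)-p_\alpha\|_\psi\le c(1+|t|)\delta$. Moreover, $\|y\xi\|=\|\xi y\|=\|y\|_\psi$ for self-adjoint $y\in M$. By dominated convergence,
\[
\|p_\alpha\xi_f-\xi_fp_\alpha\|^2=\int|f(t)|^2\,\|\sigma_{-t}(p_\alpha)\xi-\xi\sigma_{-t}(p_\alpha)\|^2\,dt
\]
tends to $0$ as $\delta,\eps\to0$, at a rate depending only on $f$. Finally, $\|[v,p_\alpha]\|_\psi\le\|p_\alpha\xi_f-\xi_fp_\alpha\|+2\delta$.
\end{proof}

For the second kind, fix a unit vector $e\in\ell^2$ with $e\perp\bar e$. For a unitary $u\in M$, put $\xi^u=\Omega\otimes e\otimes u\Omega$ and $K_u=\C\xi^u+\C J_0\xi^u$.

\begin{lem}\label{lem:unitary}
The pair $(\C,K_u)$ is admissible. If $f\in\dom S$ is a unit vector, then $\|W(\xi^u_f)\|\le1+\|Sf\|$ and
\[
\|W(\xi^1_f)^*W(\xi^u_f)-\sigma_{|f|^2}(u)\|\le2\|Sf\|+\|Sf\|^2.
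\]
\end{lem}

\begin{proof}
We have $J_0\xi^u=\Omega u^*\otimes\bar e\otimes\Omega$, and admissibility follows because $\ip{u\Omega,u\Omega x}=\psi(x)$. Since $V_t\xi^u=\Omega\otimes e\otimes\sigma_t(u)\Omega$, we get $\ell(\xi^1_f)^*\ell(\xi^u_f)=\sigma_{|f|^2}(u)$. By \eqref{eq:fell} and \eqref{eq:toeplitz}, $\|\ell(\xi^u_f)\|=1$ and $\|\ell(S\xi^u_f)\|=\|Sf\|$. Expanding the product gives the estimate.
\end{proof}

\section{Exotic full factors with short handles}\label{sec:construction}

Let $\cR$ be the type $\mathrm{III}_{1/2}$ factor generated by the Cuntz algebra $\mathcal O_2$ in the GNS representation of its gauge KMS state \cite{OP}. It is generated by isometries $T_1,T_2$ with $T_1T_1^*+T_2T_2^*=1$ and $\sigma_t(T_j)=2^{-it}T_j$. Choose any faithful normal state on $M$, and put
\[
(M_1,\varphi)=M*L(\F_2)*F*(\cR\ootimes L(\Z)).
\]

We construct algebras $M_1\subset M_2\subset\cdots$ with expectations $M_{n+1}\to M_n$, and we extend $\varphi$ through these expectations. At stage $n$ we apply Theorem \ref{thm:coarse} to $M_n$, with one of the following \emph{tasks} as data.
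\begin{enumerate}[(a)]
\item For a pair of partitions $(p,q)$, take $\psi=\varphi$, $B=\C$ and $K_1=\C\xi^p+\C\xi^q$.
\item For a pair of partitions $(p,q)$, take $\psi=\sum_\beta\varphi(q_\beta\cdot q_\beta)$, $B=W^*(q)$ and $K_1=\C\xi^p$.
\item For a unitary $u$, take $\psi=\varphi$, $B=\C$, $K_1=K_u$ and $K_2=K_1^{0}$, where $K_1^0=\C\xi^1+\C J_0\xi^1$ is the space attached to the unitary $1$.
\end{enumerate}
Extend $\varphi$ to the resulting algebra $\widetilde N$ through the $\psi$-preserving expectation onto $M_n$, and put $M_{n+1}=(\widetilde N,\varphi)*L(\Z)$. The bimodule $L^2(M_{n+1})\ominus L^2(M_n)$ depends on the expectation but not on the state. It is therefore coarse over $M_n$.

In each $M_n$, choose countable strongly dense sets of unitaries and of partitions of each size. Enumerate the tasks diagonally, so that every task formed from these sets is performed at some stage. Let $(\Theta(M),\varphi)$ be the inductive limit.

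To define $\Theta_\tau(M)$, start instead from $M_1=(M,\tau)*L(\F_2)$ and omit the tasks (c). In \S\ref{sec:fock} and \S\ref{sec:bimod}, replace Lebesgue measure on $\R$ by the point mass at $0$, and let every $\Delta$ be trivial. Then $F=L(\F_\infty)$ and all the states that occur are traces. Theorem \ref{thm:coarse} and Lemma \ref{lem:partition} hold with the same proofs, taking $f=1$.

Write $\Theta$ for either algebra. Put $\cN=\Theta^\cU$, and let $\cQ$ be the centralizer of $\varphi^\cU$.

\begin{prop}\label{prop:full}
The $M$-$M$-bimodule $L^2(\Theta)\ominus L^2(M)$ is coarse, and $L(\F_2)'\cap\cN=\C$. In particular, $\Theta$ is a full factor. The factor $\Theta(M)$ has type $\mathrm{III}_1$, and $\Theta_\tau(M)$ has type $\mathrm{II}_1$.
\end{prop}

\begin{proof}
The bimodule $L^2(\Theta)\ominus L^2(M_1)$ is the direct sum of the coarse $M_1$-$M_1$-bimodules $L^2(M_{n+1})\ominus L^2(M_n)$. Both $M$ and $L(\F_2)$ are free factors of $M_1$, so each has coarse complement in $\Theta$.

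The conjugation representation of $\F_2$ on $L^2(\Theta)\ominus L^2(L(\F_2))$ is therefore contained in a multiple of the regular representation. The one on $\ell^2(\F_2)\ominus\C\Omega$ has no almost invariant vectors, since $\F_2$ is not inner amenable. The generators $\lambda_1,\lambda_2$ lie in the centralizer of $\varphi$, so there is a constant $c$ with
\[
\|x-\varphi(x)\|_\varphi\le c\big(\|[\lambda_1,x]\|_\varphi+\|[\lambda_2,x]\|_\varphi\big)\qquad(x\in\Theta).
\]
This proves that $L(\F_2)'\cap\cN=\C$.

In particular, the centralizer of $\varphi$ is a factor. Connes' invariant $S(\Theta)$ then equals the spectrum of $\Delta_\varphi$ \cite[\S3.2]{Con}. For $\Theta(M)$ this spectrum is $[0,\infty)$, because $F$ is a free factor of $M_1$. The factor $\Theta_\tau(M)$ is finite and infinite-dimensional.
\end{proof}

Every unitary, and every finite partition of unity, in $\cN$ is represented by unitaries, respectively partitions, in $\Theta$. Those coming from $\bigcup_nM_n$ are strongly dense. We may therefore choose representatives from our countable sets.

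\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
By (U3) we may assume that $\psi=\varphi^\cU$. Let $u_1,u_2\in\cQ$, and let $p$ and $q$ be finite partitions in $W^*(u_1)$ and $W^*(u_2)$. Represent them by partitions $p^i,q^i$ for which the tasks were performed. By (U2), these partitions asymptotically commute with $\Omega$. Fix $\rho>0$.

For (1), use task (a) for $(p^i,q^i)$, in which $\eps=0$. For $\cU$-almost all $i$, Lemma \ref{lem:partition} gives standard semicircular elements $v_i,v_i'\in\Theta$. Up to an error $\rho$, both commute with $\Omega$, $v_i$ commutes with $p^i$, and $v_i'$ commutes with $q^i$. By construction, both commute exactly with a Haar unitary $w_i\in\Theta_\varphi$.

Now let $\rho\to0$, let $p$ and $q$ run through increasing sequences that generate $W^*(u_1)$ and $W^*(u_2)$, and diagonalize. By (U2), the diagonal families represent elements of $\cQ$. We obtain semicircular elements $v,v'\in\cQ$ and a Haar unitary $w\in\cQ$ with
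\[
[u_1,v]=[v,w]=[w,v']=[v',u_2]=0.
\]
Replacing $v$ and $v'$ by Haar unitaries in $W^*(v)$ and $W^*(v')$ gives the $3$-handle.

For (2), use task (b). Its states $\psi_i=\sum_\beta\varphi(q^i_\beta\cdot q^i_\beta)$, viewed on $\Theta$, converge in norm to $\varphi$. Hence their vectors converge to $\Omega$, and the parameters $\delta_i$ tend to $0$. By orthogonality,
\[
\omega^i_\alpha(q^i_\beta)\longrightarrow\frac{\varphi^\cU(p_\alpha q_\beta)}{\varphi^\cU(p_\alpha)}=\varphi^\cU(q_\beta),
\]
so $\eps_i\to0$ as well. Lemma \ref{lem:partition} gives $v_i$ as before, with $\psi_i$ in place of $\varphi$. The Haar unitary $w_i\in\Theta_{\psi_i}$ now commutes with $v_i$ and with $q^i$. The same diagonal argument gives a semicircular $v\in\cQ$ and a Haar unitary $w\in\cQ$ with $[u_1,v]=[v,w]=[w,u_2]=0$.
\end{proof}

The length in (2) is optimal. Indeed, $\lambda_1$ and $\lambda_2$ are orthogonal, and by Proposition \ref{prop:full} no $1$-handle joins them.

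\begin{lem}\label{lem:free}
For every countable set $X\subset\cN$, there is a standard semicircular element $z\in\cQ$ that is free from $W^*(X)$.
\end{lem}

\begin{proof}
Choose integers $n(i)\to\infty$. Choose representatives so that the $i$-th coordinates of the first $n(i)$ elements of $X$ lie in some $M_{k(i)}$. Let $z_i$ be a standard semicircular generator of the last free factor $L(\Z)$ of $M_{k(i)+1}$, and put $z=(z_i)$.
\end{proof}

\section{Handles between different centralizers}\label{sec:states}

In this section $\cN=\Theta(M)^\cU$, and we write $\varphi$ for $\varphi^\cU$. Call $x\in\cN$ \emph{tame} if it commutes with some Haar unitary of $\cQ$. Every element of $\cR$ is tame, because $\cR\ootimes L(\Z)\subset M_1$. Let $\cP_m$ be the set of products of $m$ tame contractions, and let $\overline{\cP}_m$ be its norm closure.

\begin{thm}\label{thm:factor}
The unit ball of $\cN$ is contained in $10\,\cP_{18}$.
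\end{thm}

We first treat the $C^*$-algebra $\cN_c$ of those $x\in\cN$ for which $t\mapsto\sigma_t(x)$ is norm continuous. We then cut an arbitrary unitary into pieces that lie in $\cN_c$.

\subsection{Norm continuous elements}

For $n\ge1$, put $s_n=T_2^{n-1}T_1$ and $e_n=s_ns_n^*\in\cQ$. Since $\sigma_t(s_n)=2^{-int}s_n$, we have $s_n\cQ s_n^*\subset\cQ$ and $\varphi(s_nys_n^*)=2^{-n}\varphi(y)$. In particular, $\sum_ne_n=1$.

\begin{lem}\label{lem:sums}
Let $x_n\in\cP_m$, and let $\alpha_n\ge0$ satisfy $\sum_n\alpha_n=1$. Then $\sum_ns_nx_ns_n^*\in\cP_m$ and $\sum_n\alpha_nx_n\in\cP_{m+2}$. The same statements hold for the norm closures.
\end{lem}

\begin{proof}
Suppose that $y_n$ commutes with a Haar unitary $w_n\in\cQ$. Then $\sum_ns_ny_ns_n^*$ commutes with $\sum_ns_nw_ns_n^*$, which is a Haar unitary of $\cQ$. This proves the first claim. For the second, note that $v=\sum_n\alpha_n^{1/2}s_n$ is an isometry in $\cR$, and that $\sum_n\alpha_nx_n=v^*(\sum_ns_nx_ns_n^*)v$. The statements for closures follow by approximating the $x_n$ uniformly.
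\end{proof}

\begin{lem}\label{lem:continuous}
The unit ball of $\cN_c$ is contained in $\overline{\cP}_4$.
\end{lem}

\begin{proof}
Let $u\in\cN_c$ be a unitary, represented by unitaries $u_i$ for which task (c) was performed. Let $g\in L^2(\R)$ be a unit vector with compactly supported Fourier transform, and put $f(t)=e^{i\lambda t}g(t)$. Then $\|Sf\|=e^{-\lambda/2}\|Sg\|$.

The operators $W(\xi^{u_i}_f)$ and $W(\xi^1_f)$ from these tasks have modular spectrum in a fixed compact set. By (U1) they represent elements of $\cN$, and these elements are tame by construction. Letting $\lambda\to\infty$ in Lemma \ref{lem:unitary} gives $\sigma_{|g|^2}(u)\in\overline{\cP}_2$. Letting $|g|^2$ concentrate at $0$ gives $u\in\overline{\cP}_2$.

By the Russo--Dye theorem, the unit ball of $\cN_c$ is the closed convex hull of its unitaries. Lemma \ref{lem:sums} completes the proof.
\end{proof}

\subsection{A quasicentral cutoff}

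Let $\cK$ be the set of $k\in\cN$ such that $0\le k\le1$ and $\sigma_t(k)\le e^{|t|}k$ for all $t\in\R$. It is weak$^*$ compact. The next lemma says that a small positive element is almost dominated by a small element of $\cK$. The reason is that its components of high modular frequency are exponentially small.

\begin{lem}\label{lem:hull}
There is an absolute constant $c$ with the following property. For $r\in\cN$ with $0\le r\le1$ and for $\eps>0$, there is $k\in\cK$ such that $r\le2\eps+2k$ and $\varphi(k)\le c\,\varphi(r)/\eps$.
\end{lem}

\begin{proof}
Fix an even function $0\le h\in C_c^\infty(-1,1)$ with $\sum_{j\in\Z}h(\cdot-j)=1$. Let $\phi$ be the Schwartz function with $\int\phi(t)e^{ist}\,dt=h(s)$, and put $r_j=\int e^{-ijt}\phi(t)\sigma_t(r)\,dt$. Then $r_j\Omega=h(\log\Delta-j)r\Omega$ and $r_j^*=r_{-j}$. For $j\ge0$ we obtain
\[
\varphi(r_j^*r_j)=\|\Delta^{1/2}r_{-j}\Omega\|^2\le e^{1-j}\|r\Omega\|^2\le e^{1-j}\varphi(r).
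\]

Put $\alpha_j=2^{j+1}/\eps$ and $b_N=\sum_{j=0}^N\alpha_jr_j^*r_j$. Since $2<e$, the numbers $\varphi(b_N)$ are bounded by an absolute constant times $\varphi(r)/\eps$. From $r_j+r_j^*\le\alpha_j^{-1}+\alpha_jr_j^*r_j$ we get
\begin{equation}\label{eq:fejer}
r^{(N)}:=\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)r_j\le\eps+b_N.
\end{equation}
The products of $\phi$ with the periodic Fej\'er kernels are bounded in $L^1(\R)$, so the sequence $r^{(N)}$ is bounded. Also $r^{(N)}\Omega\to r\Omega$. Hence $r^{(N)}\to r$ strongly.

Each $b_N$ has modular spectrum in $[-2,2]$. So $b_N=\sigma_\chi(b_N)$ for a fixed real Schwartz function $\chi$. Choose $\kappa(t)=c_0/(1+t^2)$ with $\kappa\ge|\chi|$, and put $b'_N=\sigma_\kappa(b_N)\ge b_N$. Since $|\kappa'|\le\kappa$, we have $\sigma_t(b'_N)\le e^{|t|}b'_N$. By operator monotonicity, the elements $b'_N(1+b'_N)^{-1}$ lie in $\cK$ and increase to some $k\in\cK$. Moreover, $\varphi(k)\le\sup_N\varphi(b'_N)\le c\,\varphi(r)/\eps$.

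The inequality $1-k\le(1+b'_N)^{-1}$ gives $(1-k)^{1/2}b'_N(1-k)^{1/2}\le k$. Together with \eqref{eq:fejer}, this yields $(1-k)r(1-k)\le\eps+k(1-k)$. Therefore
\[
r\le2krk+2(1-k)r(1-k)\le2k^2+2\eps+2k(1-k)=2\eps+2k.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:a}
For every unitary $x\in\cN$, there is an injective $a\in\cN$ with $0\le a\le1$ such that
\begin{enumerate}[(i)]
\item $e^{-|t|}a\le\sigma_t(a)\le e^{|t|}a$ for all $t$, and in particular $a\in\cN_c$;
\item $a/29\le xax^*\le29a$;
\item $xa^{1/2}\in\cN_c$;
\item $\varphi(1_{[0,\lambda]}(a))\le2\lambda$ for all $\lambda>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c$ be as in Lemma \ref{lem:hull}. Choose $\delta_n\in(0,8^{-n}]$ inductively so that, whenever $0\le k\le1$ and $\varphi(k)\le\delta_{n+1}$, both $\varphi(xkx^*)$ and $\varphi(x^*kx)$ are at most $8^{-n}\delta_n/c$. This is possible because $\varphi$ is faithful and normal. By smoothing $x$, choose contractions $x_n\in\cN_c$ such that $y_n=\frac14(x-x_n)^*(x-x_n)$ satisfies $\varphi(y_n)\le8^{-n}\delta_n/c$.

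We claim that there are $k_n\in\cK$, for $n\ge1$, with
\begin{equation}\label{eq:recursion}
\varphi(k_n)\le\delta_n,\qquad xk_{n+1}x^*+x^*k_{n+1}x+y_n\le6\cdot8^{-n}+6k_n.
\end{equation}
To solve these conditions for $n\le N$, start from $k_{N+1}=0$ and work downwards. At each step apply Lemma \ref{lem:hull}, with $\eps=8^{-n}$, to one third of the sum $xk_{n+1}x^*+x^*k_{n+1}x+y_n$. The conditions are weak$^*$ closed, so the claim follows by compactness.

Put $A_N=1+\sum_{n\le N}4^nk_n$, and let $a$ be the decreasing limit of the $A_N^{-1}$. The inequality $\sigma_t(A_N)\le e^{|t|}A_N$ gives (i). By \eqref{eq:recursion},
\[
xA_Nx^*\le5+\sum_{n\le N}4^{n+1}(6\cdot8^{-n}+6k_n)\le29A_N,
\]
and the same holds for $x^*A_Nx$. This gives (ii). Next, $y_n\le6\cdot4^{-n}A_n$, so $\|(x-x_n)a^{1/2}\|^2\le24\cdot4^{-n}$. This gives (iii). Finally, $\varphi((a+\delta)^{-1})\le\sup_N\varphi(A_N)\le2$ for every $\delta>0$. This gives injectivity and (iv).
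\end{proof}

\begin{lem}\label{lem:column}
For $p\in C_c^\infty(\R)$ there is a constant $c_p$ with the following property. Let $a,a'$ be injective positive operators with $\kappa^{-1}a\le a'\le\kappa a$, where $\kappa\ge1$. For $\eps>0$, put $D=-\eps\log a$ and $D'=-\eps\log a'$. Then
\[
\Big\|\sum_{n\in\Z}|p(D-n)-p(D'-n)|^2\Big\|^{1/2}\le c_p\,\eps\log\kappa.
\]
\end{lem}

\begin{proof}
Operator monotonicity gives $\|\log(a+\delta)-\log(a'+\delta)\|\le\log\kappa$ for $\delta>0$. Exponentiating and letting $\delta\to0$, we get $\|e^{isD}-e^{isD'}\|\le|s|\eps\log\kappa$. With $\hat p(s)=\int p(t)e^{-ist}\,dt$, Poisson summation gives
\[
\sum_ne^{in\theta}p(t-n)=\sum_m\hat p(\theta+2\pi m)\,e^{i(\theta+2\pi m)t}.
\]
Hence $\|\sum_ne^{in\theta}(p(D-n)-p(D'-n))\|\le c_p\,\eps\log\kappa$, uniformly in $\theta\in[0,2\pi]$. Now apply Parseval's identity in $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
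Let $x\in\cN$ be a unitary, and take $a$ from Lemma \ref{lem:a}. Fix $0\le p\in C_c^\infty(-1,1)$ with $\sum_np(\cdot-n)^4=1$. For small $\eps>0$, put $p_n=p(-\eps\log a-n)$ for $n\ge0$. Then $\sum_np_n^4=1$ and $\sum_np_n^2\le\sqrt2$.

By (i) and (iii), $p_n$ and $xp_n$ lie in $\cN_c$. By (ii) and Lemma \ref{lem:column} applied to $p^2$,
\begin{equation}\label{eq:quasi}
\Big\|\sum_{n\ge0}p_n^2xp_n^2-x\Big\|=\Big\|\sum_{n\ge0}p_n^2(xp_n^2x^*-p_n^2)\Big\|\le c_{p^2}\,\eps\log29.
\end{equation}
By (iv), $\|p_n\|_\varphi^2\le2e^{-(n-1)/\eps}$. Put $\gamma_n=2^{n/2}\|p_n\|_\varphi$ and $\gamma=\sum_{n\ge2}\gamma_n$. Then $\gamma\to0$ as $\eps\to0$.

Let $\cN_0$ be the von Neumann algebra generated by the $e_n$ and the $\sigma_t(a)$. It is countably generated, so Lemma \ref{lem:free} gives a standard semicircular $z\in\cQ$ that is free from $\cN_0$. Represent $\cN_0*W^*(z)$ faithfully on its Fock space. There $z=\ell+\ell^*$, with $\ell^*y\ell=\varphi(y)$ for $y\in\cN_0$. The operators $\ell_n=2^{n/2}e_n\ell$ are isometries with orthogonal ranges. For self-adjoint $y\in\cN_0$,
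\begin{equation}\label{eq:JL}
\|2^{n/2}e_nzy-\ell_ny\|\le2^{n/2}\|y\ell\|=2^{n/2}\|y\|_\varphi.
\end{equation}

For $n\ge2$, put $Z_n=2^{n/2}e_nzp_n$. By \eqref{eq:JL}, for small $\eps$ the series $Z=\sum_{n\ge2}Z_n$ converges strongly, and
\[
\|Z\|\le2^{1/4}+\gamma\le\sqrt2,\qquad\|Z_n^*Z_n-p_n^2\|\le3\gamma_n.
\]
Since $z$ and the $e_n$ are fixed by $\sigma_t$, the estimate \eqref{eq:JL} also gives
\[
\|\sigma_t(Z)-Z\|\le\Big\|\sum_n|\sigma_t(p_n)-p_n|^2\Big\|^{1/2}+\sum_{n\ge2}2^{n/2}\|\sigma_t(p_n)-p_n\|_\varphi.
\]
As $t\to0$, the first term tends to $0$ by (i) and Lemma \ref{lem:column}. The second tends to $0$ by dominated convergence. Thus $Z\in\cN_c$, and $Z\in\sqrt2\,\overline{\cP}_4$ by Lemma \ref{lem:continuous}.

Each $d_n=Z_nxZ_n^*$ lies in $e_n\cN_ce_n$ and has norm at most $2$. By Lemmas \ref{lem:sums} and \ref{lem:continuous},
\[
d=\sum_{n\ge2}d_n=\sum_{n\ge2}s_n(s_n^*d_ns_n)s_n^*\in2\,\overline{\cP}_4.
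\]
Hence $Z^*dZ\in4\,\overline{\cP}_{12}$. On the other hand, $Z^*dZ=\sum_{n\ge2}Z_n^*Z_n\,x\,Z_n^*Z_n$ lies within $9\gamma$ of $\sum_{n\ge2}p_n^2xp_n^2$.

The remaining part $p_0^2xp_0^2+p_1^2xp_1^2$ is a contraction in $\cN_c$. Its sum with $Z^*dZ$ therefore lies in $5\,\overline{\cP}_{14}$. Letting $\eps\to0$ and using \eqref{eq:quasi}, we conclude that $x\in5\,\overline{\cP}_{14}$.

By the Russo--Dye theorem, every contraction of $\cN$ lies in $5\,\overline{\cP}_{16}$. Successive approximation writes it as $\sum_{k\ge0}5\cdot2^{-k}y_k$ with $y_k\in\cP_{16}$. Lemma \ref{lem:sums} completes the proof.
\end{proof}

\subsection{From contractions to unitaries}

The first step below is the oblivious amplitude amplification of \cite{BCCKS}.

\begin{prop}\label{prop:unitaries}
Every unitary of $\cN$ is a product of at most $10376$ tame unitaries.
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{Let $e\in\cR$ be a projection other than $0$ and $1$. Every unitary of $e\cN e$ extends to a unitary of $\cN$ that commutes with $e$ and is a product of $324$ tame unitaries.}

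Use the isometries $t_0=T_2^{18}$ and $t_j=s_j$, $1\le j\le18$, to identify $\cN$ with $M_{19}(\cN)$. A matrix whose entries all commute with one Haar unitary $w\in\cQ$ is tame, because it commutes with $\sum_jt_jwt_j^*$.

Let $g\in\cN$ be a unitary, and put $\theta=\pi/34$. Since $\sin\theta<1/10$, Theorem \ref{thm:factor} gives $(\sin\theta)g=X_1\cdots X_{18}$ with tame contractions $X_j$. Let $U_j$ act as
\[
\begin{pmatrix}X_j&(1-X_jX_j^*)^{1/2}\\(1-X_j^*X_j)^{1/2}&-X_j^*\end{pmatrix}
\]
on the coordinates $0$ and $j$, and as the identity on the others. Each $U_j$ is a tame unitary, and the $(0,0)$ entry of $U=U_1\cdots U_{18}$ is $(\sin\theta)g$.

Put $e_0=t_0t_0^*$ and $R=2e_0-1$. For a unit vector $\zeta$ in the range of $e_0$, write
\[
U\zeta=(\sin\theta)\,g\zeta+(\cos\theta)\,\zeta',\qquad e_0\zeta'=0.
\]
The projection $Ue_0U^*$ sends $g\zeta$ to $(\sin\theta)U\zeta$ and $\zeta'$ to $(\cos\theta)U\zeta$. So $-URU^*R$ preserves the plane spanned by $\zeta'$ and $g\zeta$, and rotates it by $2\theta$ from $\zeta'$ towards $g\zeta$. Since $17\theta=\pi/2$, the unitary $(URU^*R)^8U$ sends $\zeta$ to $g\zeta$. It is a product of $322$ tame unitaries. Finally, $e$ is conjugate to $e_0$ by a unitary of the type $\mathrm{III}$ factor $\cR$.

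\textbf{Step 2.} \emph{Every symmetry $1-2q$ in $\cN$ is a product of at most $2594$ tame unitaries.}

Write $1=f_1+f_2+f_3$ with nonzero projections $f_j\in\cR$, and put $e=f_1+f_2$. Recall that all nonzero projections of $\cN$ are equivalent.

Suppose first that $q\ne0$ and that the left support of $eq$ differs from $e$. A unitary of $e\cN e$ moves this support strictly under $f_1$. Its extension from Step 1 moves $q$ strictly under $f_1+f_3$. A second application of Step 1, in the corner $f_1+f_3$, moves the result onto $f_1$. Thus $1-2q$ is a product of $4\cdot324+1=1297$ tame unitaries.

If the left support of $eq$ is $e$, split $q=q_1+q_2$ into projections that commute with $qeq$ and satisfy $eq_1\ne0\ne eq_2$. This is possible because $\cN$ is diffuse. The left supports of $eq_1$ and $eq_2$ are nonzero and orthogonal, so the first case applies to both $q_1$ and $q_2$.

\textbf{Step 3.} By Fillmore's theorem \cite{Fil}, every unitary in a properly infinite von Neumann algebra is a product of four symmetries.
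\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
By (U3), we may assume that $u_1\in\cQ$ and $u_2\in g\cQ g^*$ for some unitary $g$. Write $g=g_1\cdots g_m$ with $m\le10376$, where each unitary $g_j$ commutes with a Haar unitary $w_j\in\cQ$. Put $h_0=1$, $h_j=g_1\cdots g_j$ and
\[
z_j=h_{j-1}w_jh_{j-1}^*=h_jw_jh_j^*.
\]
Any two consecutive terms of $u_1,z_1,\dots,z_m,u_2$ lie in a common centralizer $h_j\cQ h_j^*$. Joining them by $3$-handles gives a $(4m+3)$-handle from $u_1$ to $u_2$.
\end{proof}

\section{Free products and elementary equivalence}\label{sec:free}

For traces, the next theorem is contained in \cite[Theorem B]{HI}. We follow the strategy of that paper, which combines Popa's asymptotic orthogonality \cite{Pop} with the Cotlar identity of Mei and Ricard \cite{MR}. We give a direct proof that is valid for arbitrary states.

\begin{thm}\label{thm:free}
Let $(N,\phi)=(N_1,\phi_1)*(N_2,\phi_2)$, where the states are faithful and normal. Let $u_j\in N_j^\cU$, $j=1,2$, be Haar unitaries in the centralizer of $\phi^\cU$. Then no $2$-handle from $u_1$ to $u_2$ lies in this centralizer.
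\end{thm}

\begin{proof}
Let $P_j$ be the projection of $L^2(N)$ onto the closed span of the reduced words that begin in $N_j$. Let $P_j'=JP_jJ$ be the corresponding projection for words that end in $N_j$. These projections commute with one another and with $\Delta$. On the $*$-algebra $\cA$ generated by $N_1$ and $N_2$, define $\pi$ and $\pi'$ by $\pi(x)\Omega=P_2x\Omega$ and $\pi'(x)\Omega=P_2'x\Omega$. Then also $\Omega\pi(x)=P_2(\Omega x)$.

Put $\kms{x}=\|\Delta^{1/4}x\Omega\|\le\|x\|$. The maps $\pi$ and $\pi'$ are contractions for this norm. Since $\kms{x}^2=\ip{x\Omega,\Omega x}$, we have
\begin{equation}\label{eq:holder}
\kms{xy^*}^2=\ip{y^*\Omega y,x^*\Omega x}\le\|y^*\Omega y\|\,\|x^*\Omega x\|=\kms{xx^*}\kms{yy^*}.
\end{equation}

\textbf{Step 1.} \emph{If $x,x'\in\cA$ are contractions, then $\kms{\pi(x')\pi(x)^*}\le9$.}

Let each of $x_1,x_2$ be a reduced word or $1$. Put $\epsilon_k=1$ if $x_k$ begins in $N_2$, and $\epsilon_k=0$ otherwise. Each nonscalar reduced word in the expansion of $x_1x_2^*$ either begins in the algebra where $x_1$ begins, or ends in the algebra where $x_2$ begins. Hence
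\begin{equation}\label{eq:cotlar}
(\pi-\epsilon_1)(\pi'-\epsilon_2)(x_1x_2^*)=\epsilon_1\epsilon_2\,\phi(x_1x_2^*).
\end{equation}
By sesquilinearity, $y=\pi(x)$ satisfies
\[
yy^*=\pi(xy^*)+\pi'(yx^*)-\pi\pi'(xx^*)+\phi(yy^*).
\]
Here $\phi(yy^*)=\|P_2(\Omega x)\|^2\le1$. By \eqref{eq:holder}, the number $t=\kms{yy^*}^{1/2}$ satisfies $t^2\le2t+2$, so $t\le3$. A second use of \eqref{eq:holder} proves the claim.

\textbf{Step 2.} Suppose that $v,w$ is a $2$-handle from $u_1$ to $u_2$ in the centralizer. Represent $v$ and $w$ by contractions $v_i,w_i\in\cA$, and write $\approx$ for equality in the limit along $\cU$. By (U2), $v_i\Omega\approx\Delta^{1/4}v_i\Omega\approx\Omega v_i$, and likewise for $w_i$. \emph{We claim that}
\begin{equation}\label{eq:aop}
v_i\Omega\approx P_1P_1'v_i\Omega,\qquad w_i\Omega\approx P_2P_2'w_i\Omega.
\end{equation}

The projection $P_2$ commutes with the right action of $N_1$, and $P_2yP_2=\phi(y)P_2$ for $y\in N_1$. So, on the Hilbert space ultrapower of $L^2(N)$, the projections $u_1^kP_2u_1^{-k}$, $k\in\Z$, are mutually orthogonal. The vector $\xi=(v_i\Omega)$ satisfies $u_1^{-k}\xi=\xi u_1^{-k}$. Hence $\|u_1^kP_2u_1^{-k}\xi\|=\|P_2\xi\|$ for every $k$, which forces $P_2\xi=0$. The same argument for $v^*$ gives $P_2'\xi=0$. Since $\phi^\cU(v)=0$, the first half of \eqref{eq:aop} follows. The second half is symmetric.

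\textbf{Step 3.} Put $y_i=\pi(w_i)$ and $y_i'=\pi(v_iw_i)$. By \eqref{eq:aop}, $\Omega y_i\approx\Omega w_i$. Therefore
\[
\|P_2(\Omega v_iw_i)\|^2=\ip{\Omega y_i',\Omega v_iw_i}\approx\ip{\Omega y_i',v_i\Omega y_i}=\ip{\Delta^{1/4}y_i'y_i^*\Omega,\Delta^{1/4}v_i\Omega}.
\]
The first vector in the last inner product has norm at most $9$ by Step 1. It is annihilated by $P_1P_1'$, since every nonscalar reduced word in $y_i'y_i^*$ begins or ends in $N_2$. By \eqref{eq:aop}, the inner product tends to $0$.

Thus $P_2(\Omega v_iw_i)\approx0$, and by symmetry $P_1(\Omega w_iv_i)\approx0$. Since $vw=wv$, the unitary $vw$ is a scalar. But \eqref{eq:aop} and its analogue for $v^*$ give $\phi^\cU(vw)=\lim_\cU\ip{v_i^*\Omega,w_i\Omega}=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $\Theta(M)^\cU\cong N^{\mathcal V}$, where $(N,\phi)=(N_1,\phi_1)*(N_2,\phi_2)$ with $N_1,N_2$ diffuse. By (U4), there are Haar unitaries $u_j\in N_j^{\mathcal V}$ in the centralizer of $\phi^{\mathcal V}$. They are free, hence orthogonal. Apply Theorem \ref{main}(2) to the state corresponding to $\phi^{\mathcal V}$. It gives a $2$-handle from $u_1$ to $u_2$ in the centralizer, contrary to Theorem \ref{thm:free}. The tracial case is the same, by uniqueness of the trace.

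If an orthogonal representation of $\R$ is reducible, its free Araki--Woods factor is a free product of two diffuse algebras \cite{Sh97}. If the representation is irreducible, it is periodic. The modular group of the ultrapower state is then periodic too, so the ultrapower is not a $\mathrm{III}_1$ factor.
\end{proof}

\section{A remark on the hypotheses}

Part (1) of Theorem \ref{main} does not extend to arbitrary unitaries if the handle is required to lie in the given centralizer. Put $y=T_1+T_1^2\lambda_1+T_1^3\lambda_2$ and $u=\exp(i(y+y^*)/10)$. An element of $\cQ$ that commutes with $u$ commutes with the whole modular orbit of $y+y^*$. The three summands of $y$ and their adjoints have six different frequencies, so the element commutes with each of them. It then commutes with $\lambda_1$ and $\lambda_2$, and it is a scalar by Proposition \ref{prop:full}.

We do not know whether (3) can be arranged for unitaries without expectation. We have also made no attempt to find the least possible constant in (3). Finally, our construction differs from the one in \cite[\S5]{GJKEP}, and we do not determine the theory of the particular factor defined there.

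\end{document}
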